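\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable and convergent spectral methods for symmetric hyperbolic systems in second-order form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The penalty method of Taylor, Kidder, and Teukolsky evolves the wave equation pseudo-spectrally without auxiliary variables, but its strict stability was proved only in one flat dimension. We generalize it to symmetric hyperbolic systems that are first order in time and second order in space, in any dimension $d$ and on curved subdomains. The new penalty is explicit, is local to each subdomain, and costs $O(N^{d+1}\log N)$ operations at polynomial degree $N$. For linear systems with variable coefficients we prove a semi-discrete energy estimate whose constants do not depend on $N$. For quasilinear systems we prove convergence to a smooth solution faster than any power of $N$. The results cover the scalar wave on a time-dependent background with arbitrary shift. They also cover the full generalized harmonic Einstein equations, with excision and constraint-preserving outer boundary conditions.
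\end{abstract}

\maketitle

\section{Introduction}

Multi-domain spectral methods are a standard tool for computing accurate black hole spacetimes. The codes that use them evolve a first-order reduction of Einstein's equations~\cite{Lindblom,SpEC}. In the generalized harmonic formulation this turns $20$ fields into $50$, and it creates constraints that the numerical solution violates. At the continuum level the reduction is unnecessary, since symmetric hyperbolicity and dissipative boundary conditions can be formulated directly for systems that are second order in space~\cite{GMG}. Carrying the resulting energy estimates over to a grid has been much harder, particularly in the presence of a shift~\cite{CG,MP}.

Taylor, Kidder, and Teukolsky (TKT) proposed a penalty method for the second-order wave equation and proved it stable in one flat dimension~\cite{TKT}. In three dimensions their energy identity has an extra volume term, which they argued to be negligible at high resolution. On a curved background, aliasing errors and incoming tangential modes were also left uncontrolled. Their tests converged, but they gave no error estimate.

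The closest later work is the energy-based discontinuous Galerkin method of Appel\"o and Hagstrom~\cite{AH}. It has been extended to uniform advection of any speed~\cite{ZHA} and to semilinear wave equations~\cite{AHWZ}, with error estimates for mesh refinement at fixed degree. It requires the solution of a stiffness system on each element. This can be done by fast diagonalization for constant coefficients~\cite{ZAH,WAK}. For variable coefficients an iterative solver has been used, with stability proved for the exact solve~\cite{WAK}. Duru, Wang, and Wiratama avoid any solve for the linear shifted wave equation~\cite{DWW}. They prove stability and error estimates in one space dimension and extend the method by tensor products. Discontinuous Galerkin schemes with second-order operators have also been tested on the BSSN equations~\cite{Field,MS}. On the nonlinear side, there are recent convergence proofs for first-order conservation laws~\cite{Worku,Ranocha} and for the spherically symmetric Einstein-scalar system~\cite{DR}. We know of no convergence proof for a multi-domain spectral discretization of the three-dimensional Einstein equations.

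Here we construct a single explicit method for quasilinear symmetric hyperbolic systems in second-order form, and we prove that it is stable and convergent as $N\to\infty$. The proofs account for quadrature, curved subdomains, interfaces, boundary conditions, and the truncation of the iteration that defines the penalty. No filter or volume dissipation is needed.

Several ingredients are borrowed. Testing the field equation against gradients, and fixing the mean separately, is the idea of Ref.~\cite{AH}. Restricting a first-order scheme to fields that satisfy a constraint locally appears in Ref.~\cite{CLS}. Split forms are a standard cure for aliasing~\cite{KG}, and deducing nonlinear convergence from linear stability and high-order consistency goes back to Strang~\cite{Strang}. The continuum boundary conditions and energy that we use for Einstein's equations are those of Kreiss, Reula, Sarbach, and Winicour~\cite{KW,KRSW07,KRSW09}.

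In Section~\ref{sec:flat} we reinterpret the TKT penalty as a least-squares fit. In Section~\ref{sec:general} we use this to build the general method, and we obtain the two main results, Eqs.~\eqref{stab} and~\eqref{conv}. We apply them to waves on a curved background in Section~\ref{sec:curved} and to Einstein's equations in Section~\ref{sec:einstein}.

\section{Wave Equation in Flat Space}\label{sec:flat}

\subsection{One Dimension}

Consider $\dot\psi=-\pi$, $\dot\pi=-\psi''$ on $[-1,1]$, discretized on $N+1$ Gauss-Legendre-Lobatto points. Let $\langle\cdot,\cdot\rangle$ be the quadrature inner product and $\omega=2/[N(N+1)]$ the endpoint weight. With outward normal $n=\pm1$, the characteristic fields are $U_\pm=\pi\pm n\psi'$, and the boundary mismatch is $\delta U_-=U_-^{\rm BC}-U_-$. The TKT method adds $\delta U_-/(2\omega)$ to $\dot\pi$ at the endpoints. It adds to $\dot\psi$ the combination $p$ of the Legendre polynomials $P_N$ and $P_{N-1}$ that equals $-\delta U_-/2$ at the endpoints.

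The usual first-order scheme has the same equation for $\pi$, and it evolves $\phi=\psi'$ by $\dot\phi=-\pi'+\mathcal C$. Here $\mathcal C$ equals $-n\,\delta U_-/(2\omega)$ at the endpoints and vanishes elsewhere. Thus $\mathcal C$ is the rate at which the first-order scheme violates its constraint. For any polynomial $v$ of degree at most $N$ we have $\langle v'',p\rangle=0$, so
\begin{equation}
\langle v',p'\rangle=v'p\big|_{-1}^{1}=-\frac12\sum_{x=\pm1}n\,v'\,\delta U_-=\langle v',\mathcal C\rangle .
\end{equation}
These are the normal equations for minimizing $\|p'-\mathcal C\|$. The TKT penalty is therefore the function of zero mean whose derivative best fits the constraint violation.

\subsection{Three Dimensions}

On a cube, TKT prescribe the boundary values of $p$ and extend them into the interior. For $E=\frac12[\langle\pi,\pi\rangle+\langle\partial_i\psi,\partial_i\psi\rangle]$ they find
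\begin{equation}\label{tkt}
\dot E=\frac14\sum_{\partial\Omega}\Big[(U_-^{\rm BC})^2-U_+^2-\delta U_-^2\Big]-\langle\Delta\psi,p\rangle ,
\end{equation}
where the sum includes the surface quadrature weights. They show that no extension independent of $\psi$ removes the last term, and they choose one that makes it small when $\Delta\psi$ is a fixed analytic function. Stability, however, requires a bound for all grid functions. Appendix~\ref{app:tkt} gives states with $U_-^{\rm BC}=0$ for which $\dot E/E\sim N/18$. Hence their scheme admits no estimate $\dot E\le CE$ with $C$ independent of $N$.

The least-squares description does not prescribe boundary values for $p$, so it escapes this obstruction. It also makes no use of the special form of the wave equation.

\section{Symmetric Hyperbolic Systems}\label{sec:general}

\subsection{Continuum Energy Estimate}\label{sec:cont}

Let $\psi$ and $\pi$ be vector-valued fields on a bounded domain $\Omega\subset\mathbb R^d$, for $0\le t\le t_f$. Write $\phi_i=\partial_i\psi$ and $u=(\pi,\phi)$. We consider systems whose solutions satisfy
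\begin{align}
\dot\psi&=F(t,x,\psi,u),\label{sys1}\\
H\dot u+A^i\partial_iu&=R(t,x,\psi,u).\label{sys2}
\end{align}
The matrices $H$ and $A^i$ are symmetric and depend on $(t,x,\psi)$, and $H$ is uniformly positive definite. All coefficients are smooth. The second-order system itself consists of Eq.~\eqref{sys1} and the equation for $\dot\pi$. The existence of the form~\eqref{sys2} is the variable-coefficient version of symmetric hyperbolicity as defined in Ref.~\cite{GMG}.

Let $n_i$ be the outward Euclidean unit normal, and let $A^n=n_iA^i$. On each boundary face we impose
\begin{equation}\label{bc}
B(t,x,\psi)\,u=f(t,x,\psi).
\end{equation}
We assume that there are a smooth matrix $Q(t,x,\psi)$ of the same shape as $B$ and a constant $c_0>0$ such that
\begin{equation}\label{diss}
\tfrac12\,w\cdot A^nw+Qw\cdot Bw\ \ge\ c_0|Qw|^2\qquad\text{for all }w .
\end{equation}
On an outflow face, where $A^n\ge0$, we take $B=Q=0$ and $f=0$. The usual strictly dissipative conditions are also included. Indeed, if $w\cdot A^nw=|w_+|^2-|w_-|^2$ and $Bw=w_--\mathsf Mw_+$ with $|\mathsf M|<1$, then Eq.~\eqref{diss} holds with $Qw=w_-$ and $c_0=(1-|\mathsf M|^2)/2$.

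It is convenient to define
\begin{equation}
\hat R=R+\frac12\Big(\frac{\partial A^i}{\partial x^i}+\frac{\partial A^i}{\partial\psi}\,\phi_i\Big)u ,
\end{equation}
which is again a smooth function of $(t,x,\psi,u)$. Equation~\eqref{sys2} then takes the split form
\begin{equation}\label{split}
H\dot u=-\tfrac12\big[A^i\partial_iu+\partial_i(A^iu)\big]+\hat R .
\end{equation}
The energy $E=\frac12\int_\Omega u\cdot Hu$ obeys
\begin{equation}\label{contE}
\dot E=\int_\Omega u\cdot\big(\hat R+\tfrac12\dot Hu\big)-\frac12\int_{\partial\Omega}u\cdot A^nu ,
\end{equation}
and Eqs.~\eqref{bc}--\eqref{diss} give $-\frac12u\cdot A^nu\le Qu\cdot f-c_0|Qu|^2$.

\subsection{Second-Order Penalty Method}

We divide $\Omega$ into finitely many subdomains $K$. Each is the image of $[-1,1]^d$ under a map $x(\xi)$ that is a diffeomorphism, smooth up to the boundary, with Jacobian $J>0$. Each face either lies in $\partial\Omega$ or is shared with one other subdomain. In the latter case the two parametrizations of the face agree up to a symmetry of $[-1,1]^{d-1}$. The decomposition is fixed, and each subdomain carries its own tensor-product Lobatto grid of degree $N\ge2$. We write $\lesssim$ for inequality up to a constant that is independent of $N$ and of the numerical solution.

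Let $D_a$ be the differentiation matrix along $\xi^a$, and let $J^a_i=J\,\partial\xi^a/\partial x^i$. The discrete gradient and divergence are
\begin{equation}
\nabla_iw=J^{-1}J^a_iD_aw,\qquad \nabla\cdot W=J^{-1}D_a\big(J^a_iW^i\big).
\end{equation}
From now on $\langle\cdot,\cdot\rangle$ is the quadrature over all subdomains, including the factor $J$. Its norm is $\|\cdot\|$, and $\|w\|_H^2=\langle w,Hw\rangle$. A sum $\sum_S$ denotes surface quadrature over a set of faces $S$, and $\|\cdot\|_S$ is the corresponding norm. A point on an edge is counted once for each face containing it. Summation by parts along each grid line gives, for all grid functions,
\begin{equation}\label{sbp}
\langle v,\nabla\cdot W\rangle+\langle\nabla_iv,W^i\rangle=\sum_K\sum_{\partial K}v\cdot n_iW^i .
\end{equation}
A function $\Sigma$ on the faces is turned into a penalty $\mathcal L\Sigma$ by the rule
\begin{equation}
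\langle v,\mathcal L\Sigma\rangle=\sum_K\sum_{\partial K}v\cdot\Sigma .
\end{equation}
Explicitly, each face contributes $\sigma\Sigma/(\omega J)$ at its own grid points, where $\sigma$ is its area element.

Only $\psi$ and $\pi$ are evolved. From them we form $u=(\pi,\nabla\psi)$ and evaluate all coefficients at the grid points. We first compute the time derivative $V=(V_\pi,V_\phi)$ that a first-order scheme would assign to $u$:
\begin{align}
HV&=\mathcal Ku+\hat R+\mathcal L(Q^Tf),\label{V}\\
\mathcal Kw&=-\tfrac12\big[A^i\nabla_iw+\nabla\cdot(Aw)\big]+\mathcal L\Sigma(w),\\
\Sigma(w)&=\begin{cases}\frac12(\tau-A^n)\,\delta w&\text{on interfaces},\\ -Q^TBw&\text{on }\partial\Omega .\end{cases}
\end{align}
The term $Q^Tf$ is present only on $\partial\Omega$. We write $\delta w=w^+-w$, where $w^+$ is the value in the adjacent subdomain. The matrix $\tau(t,x,\psi)\ge0$ is symmetric, bounded, and Lipschitz in $\psi$, and the same function is used on both sides of an interface. The choice $\tau=H^{1/2}|H^{-1/2}A^nH^{-1/2}|H^{1/2}$ penalizes exactly the incoming modes. The choice $\tau=0$ is also allowed.

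The rate of constraint violation is
\begin{equation}
\mathcal C=V_\phi-\nabla F .
\end{equation}
We would like to fit it with penalties $z=(q,p)$ on $(\dot\pi,\dot\psi)$. Let $Gz=(q,\nabla p)$. Throughout, $p$ has zero mean over the reference cube of every subdomain, so that $G$ is injective. Let $\Pi$ be the projection onto the range of $G$ that is orthogonal in the norm $\|\cdot\|_H$. The best fit $z_\infty$ satisfies
\begin{equation}
Gz_\infty=\Pi\,(0,\mathcal C).
\end{equation}
Computing $z_\infty$ means inverting the form $M(z,z')=\langle Gz,HGz'\rangle$, which changes whenever $H$ does. We avoid this by using the fixed form
\begin{equation}
M_0(z,z')=\sum_K\sum_{j_1,\dots,j_d}\omega_{j_1}\cdots\omega_{j_d}\,\big(q\cdot q'+D_ap\cdot D_ap'\big).
\end{equation}
At each grid point, the summand of $M$ is the same product of weights times a quadratic form in $(q,D_ap)$. The matrix of that form is $J\,\Xi^TH\,\Xi$, where $\Xi$ converts $(q,D_ap)$ to $(q,\nabla_ip)$. Let $0<\mu_-\le\mu_+$ bound its eigenvalues for all $(t,x,\psi)$ under consideration. These numbers do not depend on $N$, and
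\begin{equation}\label{equiv}
\mu_-M_0\le M\le\mu_+M_0 .
\end{equation}
Starting from $z_0=0$, define $z_1,z_2,\dots$ by
\begin{equation}\label{iter}
M_0(z_{j+1}-z_j,z')=\frac{2}{\mu_++\mu_-}\big\langle Gz',H\big[(0,\mathcal C)-Gz_j\big]\big\rangle\qquad\text{for all }z'.
\end{equation}
Each step multiplies $z_j-z_\infty$ by $1-2M_0^{-1}M/(\mu_++\mu_-)$. This operator is self-adjoint with respect to $M$. By Eq.~\eqref{equiv} its norm is at most $\rho=(\mu_+-\mu_-)/(\mu_++\mu_-)<1$. The remainder $r=G(z_k-z_\infty)$ after $k$ steps therefore obeys
\begin{equation}\label{rem}
\|r\|_H\le\rho^k\|Gz_\infty\|_H\le\rho^k\|(0,\mathcal C)\|_H .
\end{equation}
We fix in advance any $k\ge1$ with
\begin{equation}\label{k}
\rho^k\le N^{-2}.
\end{equation}
With $(q,p)=z_k$, the second-order scheme is
\begin{equation}\label{scheme}
\dot\psi=F+p,\qquad \dot\pi=V_\pi+q .
\end{equation}

The iteration involves no communication between subdomains. The form $M_0$ is a sum of tensor products of fixed one-dimensional matrices, so it is inverted by fast diagonalization~\cite{LRT}. One expands $p$ in products of eigenvectors of the one-dimensional stiffness matrix, taken relative to the weights. One then discards the constant mode and divides by the sum of the $d$ eigenvalues. A step thus costs $O(N^{d+1})$ operations, like a derivative, and $k=O(\log N)$ steps suffice.

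If $H$ does not couple $\pi$ to $\phi$, then $q=0$ at every step, and $\mu_\pm$ need only bound the $\phi$ block. For the flat wave equation on equal cubes that block is a multiple of the identity. Then $\rho=0$, and one step is exact. In one flat dimension we recover the TKT method.

\subsection{Semi-discrete Energy Estimate}

Equation~\eqref{scheme} gives $\dot u=V-(0,\mathcal C)+Gz_k$. The vector $V-(0,\mathcal C)=(V_\pi,\nabla F)$ lies in the range of $G$, so
\begin{equation}\label{proj}
\dot u=\Pi V+r .
\end{equation}
Since $u$ also lies in the range of $G$, the projection drops out of the energy balance. It remains to examine $\mathcal K$ and $r$.

By Eq.~\eqref{sbp} and the symmetry of $A^i$, the volume part of $\langle w,\mathcal Kw\rangle$ is exactly $-\frac12\sum_K\sum_{\partial K}w\cdot A^nw$. This holds whatever the grid values of the coefficients are. Including the penalty, one side of an interface contributes $-\frac12w\cdot A^nw^++\frac12w\cdot\tau\,\delta w$. Adding the two sides, whose normals are opposite, we find
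\begin{equation}\label{Kid}
\langle w,\mathcal Kw\rangle=-\sum_{\partial\Omega}\big[\tfrac12w\cdot A^nw+Qw\cdot Bw\big]-\frac12\sum_{\mathcal I}\delta w\cdot\tau\,\delta w+\frac12\sum_{\mathcal I}\big[w\cdot(\delta A^n)w^+-w^+\!\cdot(\delta\tau)\,\delta w\big].
\end{equation}
Here $\mathcal I$ is the set of interfaces, each counted once, $\delta A^n=A^n(\psi^+)-A^n(\psi)$, and $\delta\tau=\tau(\psi^+)-\tau(\psi)$.

Now let the system be linear. That is, let $H,A^i,B,Q,\tau$ be independent of $\psi$, and let $F,R,f$ be affine in $(\psi,u)$. The last sum in Eq.~\eqref{Kid} vanishes, and $E=\frac12\langle u,Hu\rangle$ satisfies
\begin{equation}\label{discE}
\dot E=\big\langle u,\hat R+\tfrac12\dot Hu\big\rangle-\sum_{\partial\Omega}\big[\tfrac12u\cdot A^nu+Qu\cdot(Bu-f)\big]-\frac12\sum_{\mathcal I}\delta u\cdot\tau\,\delta u+\langle u,Hr\rangle .
\end{equation}
This should be compared with Eq.~\eqref{contE}. For the flat wave equation on equal cubes, take $Bu=U_-$ and $Qu=U_-/2$. The first and last terms vanish, and the boundary sum is that of Eq.~\eqref{tkt}. The term $\langle\Delta\psi,p\rangle$ is gone, so $\dot E\le0$ for homogeneous data.

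In general, define
\begin{equation}
Y^2=\|u\|^2+\|\psi\|^2,\qquad \mathcal D^2=\|F_0\|^2+\|R_0\|^2+\|f_0\|_{\partial\Omega}^2 ,
\end{equation}
where the subscript $0$ denotes the value at $\psi=0$, $u=0$. The trace inequality~\eqref{poinc} gives $\|f\|_{\partial\Omega}\lesssim Y+\mathcal D$. The inverse inequalities~\eqref{inv} then give $\|V\|+\|\nabla F\|\lesssim N^2(Y+\mathcal D)$, and the same bound follows for $\|\mathcal C\|$. By Eqs.~\eqref{rem}--\eqref{k},
\begin{equation}
\|r\|\lesssim Y+\mathcal D .
\end{equation}
This is the reason for the choice of $k$. By Eq.~\eqref{diss}, the boundary term in Eq.~\eqref{discE} is at most $-\frac12c_0\|Qu\|_{\partial\Omega}^2+\|f\|_{\partial\Omega}^2/(2c_0)$.

Finally, let $\bar\psi$ be the list of subdomain means of $\psi$. Because $p$ has zero mean, $\dot{\bar\psi}=\bar F$, and $|\bar F|\lesssim Y+\mathcal D$. By Eq.~\eqref{poinc}, $E+\frac12|\bar\psi|^2$ is equivalent to $Y^2$, uniformly in $N$. We have shown that
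\begin{equation}
\frac{d}{dt}\Big(E+\frac12|\bar\psi|^2\Big)+\frac{c_0}{2}\|Qu\|_{\partial\Omega}^2\lesssim Y^2+\mathcal D^2 ,
\end{equation}
and Gronwall's inequality gives our first main result.

\medskip
\noindent\emph{Stability.} For a linear system satisfying Eq.~\eqref{diss}, with $k$ as in Eq.~\eqref{k}, every solution of the scheme~\eqref{scheme} obeys
\begin{equation}\label{stab}
Y(t)^2+\int_0^t\|Qu\|_{\partial\Omega}^2\,dt'\ \le\ Ce^{Ct}\Big[Y(0)^2+\int_0^t\mathcal D^2\,dt'\Big],\qquad 0\le t\le t_f,
\end{equation}
with $C$ independent of $N$.
\medskip

The bounds above also show that the semi-discrete operator has norm $O(N^2)$. Its spectral radius therefore obeys the same bound as that of the first-order scheme.

\subsection{Convergence}

For a quasilinear system the coefficients depend on the numerical solution. They jump across interfaces, and $\dot H$ involves the penalty $p$. In addition, the error in $A^i$ is differentiated in Eq.~\eqref{V}, which could cost a factor of $N^2$. Appendix~\ref{app:conv} shows that none of these effects spoils the estimate. The outcome is our second main result.

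\medskip
\noindent\emph{Convergence.} Let $s\ge d+4$ be an integer. Suppose that Eqs.~\eqref{sys1}--\eqref{bc} have a solution with $\psi_*\in C^{s+1}$ and $\pi_*\in C^s$ on $[0,t_f]\times\overline\Omega$. Suppose that the assumptions of Section~\ref{sec:cont} and the bounds $\mu_\pm$ hold for $|\psi-\psi_*(t,x)|\le\delta_0$, for some $\delta_0>0$. Choose $k$ as in Eq.~\eqref{k}, and start the scheme~\eqref{scheme} from the grid values of the exact data. Then for all sufficiently large $N$ the numerical solution exists on all of $[0,t_f]$, and
\begin{equation}\label{conv}
\sup_{0\le t\le t_f}\ \sum_K\Big(\|\psi-\psi_*\|_{H^1(K)}+\|\pi-\pi_*\|_{L^2(K)}\Big)\ \le\ C\,N^{1-s},
\end{equation}
with $C$ independent of $N$. Here grid functions are identified with their interpolating polynomials in $\xi$.
\medskip

Neither $t_f$ nor the solution is assumed to be small. For a $C^\infty$ solution the error decays faster than any power of $N$.

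\section{Wave Equation on Curved Background}\label{sec:curved}

We now check the hypotheses for a system of wave equations
\begin{equation}\label{wave}
g^{\mu\nu}(t,x,\psi)\,\partial_\mu\partial_\nu\psi=S(t,x,\psi,\partial\psi).
\end{equation}
The slices of constant $t$ are spacelike, with lapse $\alpha$, shift $\beta^i$, and spatial metric $\gamma_{ij}$. The size of the shift is unrestricted. We take $\partial\Omega$ to be smooth, with each component either an excision boundary or timelike.

\subsection*{Choice of Energy}

Let $X=\partial_t-b^i\partial_i$ be any timelike vector field depending smoothly on $(t,x,\psi)$, and set
\begin{equation}
\pi=-X\psi,\qquad c^i=2\beta^i-b^i,\qquad h^{ij}=\alpha^2\gamma^{ij}-(\beta^i-b^i)(\beta^j-b^j).
\end{equation}
The matrix $h^{ij}$ is positive definite precisely because $X$ is timelike. For any covector $\zeta=(\zeta_t,\zeta_i)$,
\begin{equation}\label{factor}
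\alpha^2g^{\mu\nu}\zeta_\mu\zeta_\nu=-(\zeta_t-b^i\zeta_i)(\zeta_t-c^j\zeta_j)+h^{ij}\zeta_i\zeta_j .
\end{equation}
Equation~\eqref{wave} therefore gives
\begin{equation}
\dot\psi=-\pi+b^i\phi_i,\qquad
\dot\pi=c^i\partial_i\pi-h^{ij}\partial_i\phi_j+\ldots,\qquad
\dot\phi_i=b^j\partial_j\phi_i-\partial_i\pi+\ldots,
\end{equation}
where the dots are smooth functions of $(t,x,\psi,u)$. Let $\kappa(t,x,\psi)$ be any smooth inner product on the components of $\psi$, written $(\cdot,\cdot)_\kappa$. Multiplying the last two equations by $\kappa$ and $\kappa h^{ij}$ puts them in the form~\eqref{sys2}, with
\begin{align}
u\cdot Hu&=|\pi|_\kappa^2+h^{ij}(\phi_i,\phi_j)_\kappa,\\
u\cdot A^nu&=-c_n|\pi|_\kappa^2+2n_ih^{ij}(\pi,\phi_j)_\kappa-b_nh^{ij}(\phi_i,\phi_j)_\kappa .\label{An}
\end{align}
A subscript $n$ denotes contraction with $n_i$. Since $H$ does not couple $\pi$ to $\phi$, only $\psi$ receives a bulk penalty.

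\subsection*{Boundary Conditions}

The eigenvalues of $H^{-1}A^n$ are $-\beta_n\pm\alpha|n|_\gamma$ and $-b_n$, and the last lies between the first two. An excision boundary is one on which $-\beta_n>\alpha|n|_\gamma$. There $A^n>0$, and Eq.~\eqref{diss} holds with $B=Q=0$.

At a timelike boundary the choice $b^i=\beta^i$ made by TKT can leave the tangential modes incoming. Following Ref.~\cite{KRSW07}, we instead tilt $X$ outward. Let $Z$ be the outward unit spacetime normal of the boundary. Let $T$ be a future-directed unit timelike vector tangent to the boundary, depending smoothly on $(t,x,\psi)$. Complete them to an orthonormal frame with vectors $m_I$, and put $\ell=T+Z$ and $\bar\ell=T-Z$. On the boundary we choose
\begin{equation}
X=\lambda\,(T+\tfrac12Z),
\end{equation}
with $\lambda>0$ fixed by $X^t=1$. With $n_\mu=(0,n_i)$, Eqs.~\eqref{factor} and~\eqref{An} give
\begin{equation}
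\tfrac12u\cdot A^nu=\alpha^2\Big[-\big(g^{\mu\nu}n_\mu\partial_\nu\psi,X\psi\big)_\kappa+\tfrac12n_\rho X^\rho g^{\mu\nu}(\partial_\mu\psi,\partial_\nu\psi)_\kappa\Big].
\end{equation}
Derivatives of $\psi$ are understood here as linear functions of $u$. Since $n_\mu=|n|_gZ_\mu$, expanding in the frame yields
\begin{equation}\label{flux}
\tfrac12u\cdot A^nu=a\Big[-3|\ell\psi|_\kappa^2+|\bar\ell\psi|_\kappa^2+2\sum_I|m_I\psi|_\kappa^2\Big],\qquad a=\tfrac18\alpha^2\lambda|n|_g>0 .
\end{equation}

Consider Sommerfeld conditions with a coupling $\Theta(t,x,\psi)$, and choose $Q$ as follows:
\begin{equation}\label{somm}
Bu\equiv\ell\psi-\Theta u=f,\qquad Qu=4a\,\kappa\,\ell\psi .
\end{equation}
Write $|u|_\kappa^2=|\ell\psi|_\kappa^2+|\bar\ell\psi|_\kappa^2+\sum_I|m_I\psi|_\kappa^2$. If $|\Theta u|_\kappa\le\frac18|u|_\kappa$ for all $u$, then Eq.~\eqref{flux} gives
\begin{equation}
\tfrac12u\cdot A^nu+Qu\cdot Bu\ \ge\ a|u|_\kappa^2-4a\,|\ell\psi|_\kappa|\Theta u|_\kappa\ \ge\ \tfrac12a|u|_\kappa^2 ,
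\end{equation}
which implies Eq.~\eqref{diss}. The tangential modes are controlled without any condition being imposed on them.

The smallness of $\Theta$ can always be arranged when the coupling is triangular, by a rescaling as in Ref.~\cite{KRSW09}. Suppose there are smooth complementary projections $\mathsf P_j(t,x,\psi)$ on the components of $\psi$, such that $\mathsf P_j\Theta u$ involves only the derivatives $\mathsf P_i\partial_\mu\psi$ with $i<j$. Take
\begin{equation}
|v|_\kappa^2=\sum_j\varepsilon^{2j}|\mathsf P_jv|^2 .
\end{equation}
Then $|\Theta u|_\kappa\le C\varepsilon|u|_\kappa$ with $C$ independent of $\varepsilon\le1$, and we fix $\varepsilon$ small.

To define $X$ and $\kappa$ in the interior, extend them smoothly to a thin collar of the boundary. Then use a cutoff function to blend them with $\partial_t-\beta^i\partial_i$ and the Euclidean inner product. Convex combinations of future-directed timelike vectors are timelike, and convex combinations of inner products are inner products.

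In summary, Eq.~\eqref{wave} with excision and triangular Sommerfeld conditions satisfies all the assumptions of Section~\ref{sec:cont}. In particular, Eq.~\eqref{stab} holds for a scalar wave ($\Theta=0$) on any smooth time-dependent background of this kind. This includes backgrounds with ergoregions and horizons.

\section{Einstein's Equations}\label{sec:einstein}

Let $d=3$, and impose the generalized harmonic condition
\begin{equation}\label{gauge}
\mathcal Z_\mu\equiv g^{\rho\sigma}\big(\partial_\rho g_{\sigma\mu}-\tfrac12\partial_\mu g_{\rho\sigma}\big)+W_\mu(t,x,g)=0 ,
\end{equation}
with smooth gauge source functions $W_\mu$. The vacuum equations then take the form~\eqref{wave} with $\psi=g_{\mu\nu}$, with or without constraint damping~\cite{Lindblom}. To preserve Eq.~\eqref{gauge}, one imposes it on the timelike boundary. We verify that this gives the triangular hierarchy found in Refs.~\cite{KW,KRSW09}.

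Label the frame vectors $\ell,\bar\ell,m_I$ by $+,-,I$. Write $g_{bc,a}$ for the frame components of the array $\partial_\rho g_{\mu\nu}$, with $a$ the derivative index. Since $g^{\mu\nu}=-\ell^{(\mu}\bar\ell^{\nu)}+m_I^\mu m_I^\nu$, we have
\begin{equation}
\mathcal Z_c=-\tfrac12g_{-c,+}-\tfrac12g_{+c,-}+g_{Ic,I}+\tfrac12g_{+-,c}-\tfrac12g_{II,c}+W_c .
\end{equation}
Setting $c=+,J,-$ in turn, the conditions $\mathcal Z_c=0$ read
\begin{align}
g_{II,+}&=-g_{++,-}+2g_{+I,I}+2W_+,\label{cp1}\\
g_{-J,+}&=-g_{+J,-}+2g_{IJ,I}+g_{+-,J}-g_{II,J}+2W_J,\\
g_{--,+}&=2g_{-I,I}-g_{II,-}+2W_- .\label{cp3}
\end{align}
Let $\mathsf P_1$ project onto the six components $++$, $+-$, $+I$, and the trace-free part of $IJ$. For these we prescribe $\mathsf P_1(\ell^\rho\partial_\rho g)$ as a smooth function of $(t,x,g)$. Let $\mathsf P_2$, $\mathsf P_3$, and $\mathsf P_4$ project onto the trace $II$, onto $-I$, and onto $--$. These projections do not depend on the choice of the $m_I$, so they are defined on the whole boundary. Each right-hand side in Eqs.~\eqref{cp1}--\eqref{cp3} contains derivatives only of components from earlier groups. The ten conditions are thus of the triangular form~\eqref{somm}.

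Spacelike slices, timelike boundaries, and the strict excision inequality all persist under small changes of the metric. The convergence result therefore applies, and we reach the following conclusion.

\medskip
\noindent\emph{Convergence for Einstein's equations.} Let $g_*\in C^{s+1}([0,t_f]\times\overline\Omega)$, with $s\ge7$, be a vacuum metric in the gauge~\eqref{gauge} with spacelike slices. Let each component of the smooth boundary $\partial\Omega$ be either an excision boundary, or a timelike boundary on which $g_*$ satisfies the ten conditions above. Then for all large $N$ the scheme~\eqref{scheme}, which evolves $20$ fields, has a solution on $[0,t_f]$ that satisfies Eq.~\eqref{conv}.
\medskip

Because $\mathcal Z_\mu$ is a smooth function of $(t,x,\psi,u)$, the bounds of Appendix~\ref{app:conv} also give $\|\mathcal Z_\mu\|\lesssim N^{1-s}$ for the numerical solution.

\section{Discussion}

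The one-dimensional TKT penalty is a projection of a first-order scheme onto discrete gradients. In that form it extends to symmetric hyperbolic systems in any dimension, and it inherits the first-order energy estimate. The projection does not have to be computed exactly. An accuracy of $N^{-2}$ preserves stability, and spectral accuracy is retained because the quantity being projected is itself spectrally small for smooth solutions.

The scheme has no reduction constraints and stores fewer evolved fields than a first-order code. Each evaluation of its right-hand side is more expensive, however, since it includes the first-order right-hand side and $k$ steps of Eq.~\eqref{iter}. The number of steps grows with the ratio $\mu_+/\mu_-$. We have run no numerical tests and make no claim about relative speed. For the linear shifted wave equation the method of Ref.~\cite{DWW} needs no iteration.

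Our estimates are semi-discrete and hold on finite time intervals. The constants may grow exponentially with $t_f$, as they do in the continuum energy estimate, and the existence of the smooth solution is assumed. We have treated conforming Lobatto grids only. Spherical harmonic bases, nonconforming interfaces, and systems that are only strongly hyperbolic would need further analysis.

\appendix

\section{Gauss-Legendre-Lobatto Quadrature}\label{app:gll}

We use the following standard facts on $[-1,1]$~\cite{CHQZ}. The quadrature is exact up to degree $2N-1$, and $\langle P_N,P_N\rangle=2/N$. For a polynomial $v$ of degree at most $N$,
\begin{equation}
\int v^2\le\sum_j\omega_jv_j^2\le3\int v^2,\qquad
\int (v')^2\le3N^4\!\int v^2,\qquad
\max v^2\le\frac{(N+1)^2}{2}\int v^2 .
\end{equation}
The interpolation operator $I_N$ satisfies $\|I_Nw\|_{H^1}\le C\|w\|_{H^1}$ with $C$ independent of $N$~\cite{BM}.

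Apply the polynomial inequalities in each direction, and recall that a face point has normal weight $\omega\sim N^{-2}$ in the volume sum. For grid functions this gives
\begin{equation}\label{inv}
\|\nabla w\|\lesssim N^2\|w\|,\quad
\|\nabla\cdot W\|\lesssim N^2\|W\|,\quad
\|w\|_\partial\lesssim N\|w\|,\quad
\|\mathcal L\Sigma\|\lesssim N\|\Sigma\|_\partial,\quad
\sup_K|w|\lesssim N^d\|w\| ,
\end{equation}
where $\|\cdot\|_\partial$ is taken over all faces of all subdomains. The discrete and continuous norms of polynomials are equivalent. The Poincar\'e and trace inequalities on the cube therefore give
\begin{equation}\label{poinc}
\|w\|+\|w\|_\partial\lesssim|\bar w|+\|\nabla w\| .
\end{equation}

Now let $w$ be any function that is $C^1$ on each subdomain. Along a grid line, $D_aw$ is the derivative of the interpolant, and its square is integrated exactly by the quadrature. The $H^1$ bound on $I_N$ gives
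\begin{equation}\label{line}
\|D_aw\|^2\lesssim\sum_{\rm lines}\omega_\perp\int_{-1}^1\big(|w|^2+|\partial_aw|^2\big)\,d\xi^a\lesssim\|w\|_{C^1}^2 .
\end{equation}
The sum is over grid lines in direction $a$, $\omega_\perp$ is the product of the transverse weights, and $\partial_a=\partial/\partial\xi^a$.

Finally, we use a multivariate Jackson theorem~\cite{Melenk}. For fixed $s$ and $N\ge s$, there are bounded linear operators $\Lambda_N$ from functions on the cube to polynomials of degree at most $N$ in each variable, such that
\begin{equation}\label{jackson}
\|w-\Lambda_Nw\|_{C^j}\lesssim N^{j-l}\|w\|_{C^l},\qquad 0\le j\le l\le s+1 .
\end{equation}

\section{Proof of Nonuniformity of the Earlier 3D Estimate}\label{app:tkt}

In this appendix only, $b$, $c$, $g$, and $X$ denote
\begin{equation}
b=P_N-P_{N-2},\qquad c=\frac{N(N+1)}{(N-1)(N-2)},\qquad g=\tfrac12(P_N+P_{N-1}),\qquad X=P_N-cP_{N-2},
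\end{equation}
with $N\ge3$. Then $b(\pm1)=0$ and $X'(\pm1)=0$. On the cube $[-1,1]^3$ take $\psi=X(x)X(y)$. Let $\pi=\theta\,b(y)$ at the grid points with $x=1$ and $|z|<1$, and let $\pi=0$ at all other points.

All normal derivatives of $\psi$ vanish, so $U_\pm=\pi$ on the boundary. With $U_-^{\rm BC}=0$, the TKT bulk penalty has no edge or corner contributions. It equals $\frac12\theta\,g(x)b(y)$ for $|z|<1$, and it vanishes at $z=\pm1$.

The one-dimensional inner products that we need are
\begin{equation}
\langle X'',g\rangle=0,\qquad \langle X,g\rangle=\frac1N,\qquad
\langle X'',b\rangle=-\langle X',b'\rangle=-2(2N-1),
\end{equation}
where we used $b'=(2N-1)P_{N-1}$ and $\langle X',P_{N-1}\rangle=2$. Equation~\eqref{tkt} becomes
\begin{equation}
\dot E=(2-2\omega)\Big[-\frac{\theta^2}{2}\langle b,b\rangle+\theta\,\frac{2N-1}{N}\Big].
\end{equation}
Since $\langle b,b\rangle\sim3/N$, the choice $\theta=2N/3$ gives $\dot E\sim4N/3$.

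For $j\le l$ of equal parity, $\int P_j'P_l'=j(j+1)$. Hence $\langle X',X'\rangle=N(N+1)(c-1)\sim4N$, while $\langle X,X\rangle\sim3/N$. It follows that
\begin{equation}
E=2\langle X',X'\rangle\langle X,X\rangle+\omega(1-\omega)\theta^2\langle b,b\rangle\ \to\ 24 ,
\end{equation}
and so $\dot E/E\sim N/18$. This rules out a uniform differential inequality for $E$. It does not show that the TKT scheme has growing eigenmodes, and it does not conflict with the tests in Ref.~\cite{TKT}.

\section{Derivation of the Error Estimate}\label{app:conv}

Here we prove Eq.~\eqref{conv}. Coefficients with a star are evaluated on the exact solution, and those without one on the numerical solution. Constants may depend on the exact solution and on $t_f$. Let $\eta=N^{1-s}$, so that $\eta\le N^{-d-3}$.

\subsection*{Comparison Functions}

On each subdomain let $\tilde\psi=\Lambda_N\psi_*$, $\tilde\pi=\Lambda_N\pi_*$, and $\tilde u=(\tilde\pi,\partial_i\tilde\psi)$. At the grid points $\partial_i\tilde\psi=\nabla_i\tilde\psi$. Since $\Lambda_N$ commutes with $\partial_t$, Eq.~\eqref{jackson} gives
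\begin{equation}\label{approx}
N\|\tilde\psi-\psi_*\|_{C^1}+N\|\tilde u-u_*\|_{C^0}+\|\tilde u-u_*\|_{C^1}+\|\partial_t(\tilde\psi-\psi_*)\|_{C^0}+\|\partial_t(\tilde u-u_*)\|_{C^0}\lesssim\eta .
\end{equation}
For a fixed $w\in C^s$, Eqs.~\eqref{line} and~\eqref{jackson} give
\begin{equation}\label{differr}
\|D_aw-\partial_aw\|\le\|D_a(w-\Lambda_Nw)\|+\|\partial_a(\Lambda_Nw-w)\|\lesssim\eta .
\end{equation}
Define
\begin{equation}
\chi=\psi-\tilde\psi,\qquad e=u-\tilde u,\qquad y^2=\|e\|^2+\|\chi\|^2 .
\end{equation}
The $\phi$ part of $e$ is $\nabla\chi$. Both $e$ and $\partial_t\tilde u$ lie in the range of $G$. Equations~\eqref{line} and~\eqref{approx} give $y(0)\lesssim\eta$.

The right-hand side of the scheme is locally Lipschitz in the grid values, so a unique local solution exists. For large $N$ we may work on the maximal initial interval on which
\begin{equation}\label{boot}
y\le N^{-d-2}.
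\end{equation}
On this interval, Eqs.~\eqref{inv} and~\eqref{approx} show that $|\psi-\psi_*|\lesssim N^{-2}$ throughout every subdomain and that $u$ is bounded at the grid points. In particular, $\psi$ stays within $\delta_0$ of $\psi_*$, and $|\delta\psi|\lesssim N^{-2}$ at interfaces.

\subsection*{Residual}

Substituting $u=e+\tilde u$ into $\mathcal Ku$ in Eq.~\eqref{V}, we obtain
\begin{equation}\label{erreq}
H(V-\partial_t\tilde u)=\mathcal Ke+\mathcal T+\mathcal L(Q^T\zeta),
\end{equation}
where $\zeta=f-B\tilde u$ on $\partial\Omega$. After subtracting the exact equation~\eqref{split}, the term $\mathcal T$ reads
\begin{equation}
\begin{split}
\mathcal T={}&-\tfrac12\big[A^i\nabla_i\tilde u-A_*^i\partial_iu_*\big]-\tfrac12\big[\nabla\cdot(A\tilde u)-\partial_i(A_*^iu_*)\big]\\
&+\big[\hat R-\hat R_*\big]-\big[H\partial_t\tilde u-H_*\partial_tu_*\big]+\tfrac12\mathcal L\big[(\tau-A^n)\,\delta\tilde u\big],
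\end{split}
\end{equation}
with the last term present only on interfaces. We claim that
\begin{equation}\label{Tbound}
\|\mathcal T\|+\|\zeta\|_{\partial\Omega}\lesssim y+\eta .
\end{equation}

The first bracket in $\mathcal T$ equals
\begin{equation}
A^i\nabla_i(\tilde u-u_*)+A^i(\nabla_i-\partial_i)u_*+(A^i-A^i_*)\partial_iu_* .
\end{equation}
It is $O(y+\eta)$ by Eqs.~\eqref{line}, \eqref{approx}, and~\eqref{differr}.

For the second bracket, let $W^i=A^i\tilde u-A^i_*u_*$. By the identity $\partial_aJ^a_i=0$, the bracket equals
\begin{equation}
\nabla\cdot W+J^{-1}(D_a-\partial_a)\big(J^a_iA_*^iu_*\big).
\end{equation}
The last term is $O(\eta)$ by Eq.~\eqref{differr}. To bound the first, regard $W^i=(A^i-A^i_*)\tilde u+A^i_*(\tilde u-u_*)$ as a function on the whole subdomain. The functions $\tilde u$ and $\psi_*$ are bounded in $C^1$, and $A^i$ is smooth. The chain rule and Eq.~\eqref{approx} then give the pointwise bound
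\begin{equation}
|W|+|\partial_aW|\lesssim|\chi|+|\partial_a\chi|+\eta .
\end{equation}
We insert this in Eq.~\eqref{line}, applied to $J^a_iW^i$. Along each grid line $\chi$ is a polynomial of degree at most $N$, so the integrals are bounded by their quadratures. Hence
\begin{equation}
\|\nabla\cdot W\|\lesssim\|\chi\|+\|\nabla\chi\|+\eta\lesssim y+\eta .
\end{equation}
No power of $N$ is lost, because the coefficients depend only on $\psi$ and the energy controls $\nabla\chi$.

The third and fourth brackets are $O(y+\eta)$ by the mean value theorem and Eq.~\eqref{approx}. Since $u_*$ is continuous, $|\delta\tilde u|\lesssim\eta/N$, so the interface term is $O(\eta)$ by Eq.~\eqref{inv}. Finally, $f_*=B_*u_*$ implies $|\zeta|\lesssim|\chi|+\eta$, and $\|\chi\|_{\partial\Omega}\lesssim y$ by Eq.~\eqref{poinc}. This proves Eq.~\eqref{Tbound}.

\subsection*{Penalty}

Equations~\eqref{inv}, \eqref{erreq}, and~\eqref{Tbound} give $\|V-\partial_t\tilde u\|\lesssim N^2(y+\eta)$. Since $\partial_t\psi_*=F_*$, we also have
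\begin{equation}\label{Fbound}
\|F-\partial_t\tilde\psi\|\lesssim y+\eta .
\end{equation}
Writing $\mathcal C=(V-\partial_t\tilde u)_\phi-\nabla(F-\partial_t\tilde\psi)$, we conclude that $\|\mathcal C\|\lesssim N^2(y+\eta)$. Equations~\eqref{rem}--\eqref{k} now give
\begin{equation}\label{rbound}
\|r\|\lesssim y+\eta,\qquad \|\nabla p\|\lesssim N^2(y+\eta).
\end{equation}
Because $p$ has zero mean, Eqs.~\eqref{inv}, \eqref{poinc}, and~\eqref{boot} yield $\sup|p|\lesssim N^{d+2}(y+\eta)\lesssim1$. Thus $\dot\psi=F+p$ is bounded at the grid points, and so is $\dot H$.

\subsection*{Energy}

By Eq.~\eqref{proj}, $\dot e=\Pi(V-\partial_t\tilde u)+r$. Since $\Pi e=e$, Eq.~\eqref{erreq} gives
\begin{equation}
\frac{d}{dt}\,\frac12\langle e,He\rangle=\langle e,\mathcal Ke\rangle+\sum_{\partial\Omega}Qe\cdot\zeta+\big\langle e,\mathcal T+Hr+\tfrac12\dot He\big\rangle .
\end{equation}
In Eq.~\eqref{Kid} with $w=e$, the last sum is bounded by a constant times $\max|\delta\psi|\,\|e\|_\partial^2\lesssim N^{-2}N^2\|e\|^2$. Together with Eq.~\eqref{diss}, this gives
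\begin{equation}
\langle e,\mathcal Ke\rangle\le-c_0\|Qe\|_{\partial\Omega}^2+Cy^2 .
\end{equation}
The sum containing $\zeta$ is at most $c_0\|Qe\|_{\partial\Omega}^2+\|\zeta\|_{\partial\Omega}^2/(4c_0)$. The remaining terms are controlled by Eqs.~\eqref{Tbound} and~\eqref{rbound} and by the bound on $\dot H$. The means of $\chi$ satisfy $|\dot{\bar\chi}|\lesssim y+\eta$ by Eq.~\eqref{Fbound}.

The quantity $\mathcal E=\frac12\langle e,He\rangle+\frac12|\bar\chi|^2$ is equivalent to $y^2$, and we have shown that
\begin{equation}
\dot{\mathcal E}\lesssim\mathcal E+\eta^2 .
\end{equation}
Gronwall's inequality gives $y\le C\eta\le CN^{-d-3}$, with $C$ independent of $N$ and of the length of the interval within $[0,t_f]$. For $N\ge2C$ this improves Eq.~\eqref{boot} by a factor of two. By continuity the interval is therefore all of $[0,t_f]$. Equation~\eqref{conv} follows from $y\lesssim\eta$, the equivalence of discrete and continuous norms, and Eq.~\eqref{approx}.

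\end{document}
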